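\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Tent maps with a dense critical orbit]{Arcs and typical endpoints in the inverse limit of a tent map with a dense critical orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using splitting sequences, we construct tent maps with a dense critical orbit for which every
nondegenerate proper subcontinuum of the core inverse limit is an arc. Thus a dense critical orbit
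does not imply self-similarity. We also show that when the critical orbit is dense, a typical point
of the core is either a nasty endpoint or a spiral endpoint, and that both cases occur.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles two open problems about the inverse limit of a tent map whose critical orbit is
dense in the core. The first asks whether such a space must be self-similar, and the second asks
what its typical point looks like. Inverse limits of tent maps are standard models of nonhyperbolic
attractors in the plane, and by a theorem of Brucks and Misiurewicz \cite{BM} the critical orbit is
dense for almost every slope.

In 1996 Barge, Brucks and Diamond \cite{BBD} found a dense $G_\delta$ set of slopes for which every
open subset of the core inverse limit contains a copy of every tent inverse limit. The critical
orbit is dense for all of these slopes. In 1999 Brucks and Bruin \cite{BB1} studied subcontinua by
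means of the kneading map $Q$. They showed that if $Q$ is bounded, then the nondegenerate proper
subcontinua of the core are arcs. A bounded kneading map, however, rules out a dense critical orbit.

In 2017 Boyland, de Carvalho and Hall \cite{BCH} proved that if the critical orbit is dense, then a
topologically typical point of the core is an endpoint. Endpoints are of three kinds, called flat,
spiral and nasty, the last being those that lie in no arc. It remained open \emph{which of the
three kinds is typical}; see \cite[Section 1]{AABC}.

In 2019 Alvin, Anu\v si\'c, Bruin and \v Cin\v c \cite{AABC} showed that nasty endpoints exist for
the slopes of \cite{BBD}. They identified these slopes as the ones for which the critical orbit is
dense along the cutting times, and they constructed a dense critical orbit without this property.
As they point out, this leaves open the possibility of obtaining self-similarity by another
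construction, and they ask \cite[Problem 9]{AABC}: \emph{if the critical orbit is dense in the
core, does every neighbourhood of every point contain a copy of every other tent inverse limit?}

In 2020 Greenwood and \v Stimac \cite{GS} introduced splitting sequences. These are sequences of
intervals, each mapped onto its predecessor, infinitely many of which have a twin with the same
image. They proved that the inverse limit of a single surjective interval map is an arc exactly
when there is no such sequence.

We apply their idea to subcontinua. A subcontinuum is an inverse limit with varying bonding maps,
so the theorem of \cite{GS} does not cover it, but we show that the same criterion holds inside a
tent inverse limit (Theorem \ref{thm-criterion}). We then find two conditions on an unbounded
kneading map that exclude splitting sequences from all proper subcontinua (Proposition
\ref{prop-Q}). The main step is to show that these conditions are compatible with a dense critical
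orbit (Lemmas \ref{lem-Q} and \ref{lem-dense}). It follows that \emph{every interval of slopes in
$(\sqrt2,2)$ contains uncountably many for which the critical orbit is dense and every
nondegenerate proper subcontinuum of the core is an arc} (Theorem \ref{thm-arcs}). So the answer to
the problem of \cite{AABC} is negative: for these slopes all small nondegenerate subcontinua are
arcs (Corollary \ref{cor-problem}).

The answer to the question on endpoints turns out to depend on the slope (Theorem \ref{thm-main}).
When the critical orbit is dense, flat endpoints are never typical, and exactly one of the other
two kinds is. Nasty endpoints are typical for almost every slope and for a residual set of slopes.
Spiral endpoints are typical for the slopes of Theorem \ref{thm-arcs}, for which there are no nasty
endpoints at all. We do not give a test that decides between the two cases for every individual
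slope.

Section \ref{sec-prelim} fixes notation and lists the results that we quote. Section
\ref{sec-split} treats splitting sequences in subcontinua. The tent maps of Theorem \ref{thm-arcs}
are constructed in Section \ref{sec-arcs}, and typical endpoints are the subject of Section
\ref{sec-end}.

\section{Preliminaries}\label{sec-prelim}

Let $\N=\{0,1,2,\dots\}$, and write $|J|$ for the length of an interval $J$. We use the fact that a
nondegenerate continuum with at most two nonseparating points is an arc \cite[Chapter 6]{N}.

For $s\in(\sqrt2,2]$ we write the tent map of slope $s$ as
$$f(x)=f_s(x)=1-s|x|,\qquad |x|\le 1/(s-1).$$
Its critical point is $0$, and $c_n=f^n(0)$. The \emph{core} is $I=[c_2,c_1]=[1-s,1]$, and
$f([-1,1])=f(I)=I$. Let
$$X_s=\{\bx=(x_0,x_1,\dots)\in I^\N: f(x_{n+1})=x_n\text{ for all }n\},$$
with projections $\pi_n(\bx)=x_n$. The sets $\pi_n^{-1}(V)$, where $V$ is an open interval, form a
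base of $X_s$. If $H\subset X_s$ is a continuum, we put $H_n=\pi_n(H)$. Then $H$ is the inverse
limit of the intervals $H_n$, and if $H$ is nondegenerate then so is every $H_n$. The inverse limit
$Y_s$ of $f$ on its whole domain is a compactification of a ray with remainder $X_s$; see
\cite[Section 2]{AABC}.

A point of $X_s$ is an \emph{endpoint} if of any two subcontinua containing it, one contains the
other. Following \cite{AABC}, an endpoint is \emph{flat} if it lies in an arc on which $\pi_0$ is
injective, \emph{spiral} if it lies in an arc but is not flat, and \emph{nasty} if it lies in no
arc. Arcs are always nondegenerate.

\begin{theorem}[\cite{BCH}; see {\cite[Section 1]{AABC}}]\label{thm-BCH}
If the critical orbit is dense in $I$, then the endpoints form a residual subset of $X_s$.
\end{theorem}

The next lemma is well known.

\begin{lemma}\label{lem-leo}
Let $J\subset[-1,1]$ be a nondegenerate closed interval.
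\begin{enumerate}[(i)]
\item For every $n$, some subinterval of $J$ is mapped by $f^n$ affinely onto $f^n(J)$.
\item $f^n(J)=I$ for all $n$ beyond a bound that depends only on $s$ and $|J|$.
\end{enumerate}
Consequently $|H_n|\to0$ for every proper subcontinuum $H$ of $X_s$.
\end{lemma}

\begin{proof}
If $0\in J$, the longer of the two parts into which $0$ divides $J$ is mapped affinely onto $f(J)$.
Induction gives (i). If both $J$ and $f(J)$ contain $0$, then $f(J)\supset[0,1]$ and $f^2(J)=I$.
Otherwise $|f^2(J)|\ge s^2|J|/2$. Since $s^2>2$, this gives (ii). If $|H_n|\not\to0$, then (ii)
shows that $H_n=I$ for all $n$.
\end{proof}

We recall cutting times \cite{B1,BB2}, assuming that $0$ is not periodic. Put $z_{-1}=1$. For
$k\ge0$, the \emph{cutting time} $S_k$ is the least $n\ge1$ such that $f^n$ has a zero in
$(0,z_{k-1})$. The map $f^{S_k}$ is affine on $[0,z_{k-1}]$, and $z_k$ denotes its zero there. Then
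$S_0=1$, the sequence $S_k$ increases, and $z_k$ decreases to $0$. It follows from the definition
that for $n\ge1$ and $0<y\le1$:
\begin{equation}\label{eq-cut}
\begin{gathered}
\text{if $f^n$ is affine on $[0,y]$ and has a zero in $(0,y)$,}\\
\text{then $n=S_k$ and $z_k<y\le z_{k-1}$ for some $k$.}
\end{gathered}
\end{equation}

Let $\Upsilon_k=\{x:z_k<|x|\le z_{k-1}\}$. The \emph{kneading map} $Q:\N\to\N$ is defined by
$Q(0)=0$ and $c_{S_k}\in\Upsilon_{Q(k+1)}$. It satisfies $Q(k+1)\le k$ and
$S_{k+1}=S_k+S_{Q(k+1)}$. In particular $f^{S_{k+1}}(z_k)=c_{S_{Q(k+1)}}$. For $a\in\N$ we write
$$\tau(a)=(Q(a+1),Q(a+2),\dots),$$
and $\succeq$ denotes the lexicographic order on sequences, or on words of equal length.

Define $F=f^{S_k}$ on $\Upsilon_k$, so that $|F(x)|=s^{S_k}(|x|-z_k)$ there. A point
$x\in[-1,1]$ is \emph{regular} if its orbit omits $0$. The \emph{code} of a regular point is the
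sequence $q(x)=(q_1,q_2,\dots)$ with $F^{i-1}(x)\in\Upsilon_{q_i}$. For regular $x$ and $y$:
\begin{enumerate}[(C1)]
\item $q(c_{S_k})=\tau(k)$.
\item If $|x|\le|y|$ then $q(x)\succeq q(y)$. If $q(x)$ and $q(y)$ agree in their first $r$ entries,
then $\big||x|-|y|\big|\le s^{-r}$.
\item $(q_{i+1},q_{i+2},\dots)\succeq\tau(Q(q_i))$ for every $i\ge1$, where $q(x)=(q_1,q_2,\dots)$.
\end{enumerate}
Indeed, (C1) holds because $F(c_{S_k})=c_{S_{k+1}}$, and (C2) follows from the formula for $|F|$.
Property (C3) follows from (C1), (C2) and the inequality $|F|\le|c_{S_{Q(k)}}|$ on $\Upsilon_k$,
which is trivial for $k=0$.

The following theorem combines Hofbauer's admissibility condition \cite{Ho}, the description of
renormalization by the kneading map \cite{B1}, and the fact that a nonrenormalizable quadratic map
without a periodic attractor is conjugate on its core to a tent map \cite{MS}. See also
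\cite[Chapter 6]{BB2}.

\begin{theorem}\label{thm-Hof}
Let $Q:\N\to\N$ be unbounded, with $Q(0)=0$ and $Q(k)<k$ for $k\ge1$. Suppose that
\begin{enumerate}[(H1)]
\item $\tau(k)\succeq\tau(Q^2(k))$ for every $k\ge1$, and
\item for every $k\ge1$ there is $j>k$ with $Q(j)<k$.
\end{enumerate}
Then $Q$ is the kneading map of $f_s$ for some $s\in(\sqrt2,2)$ for which $0$ is not periodic.
Conversely, the kneading map of any such $f_s$, bounded or not, satisfies (H1) and (H2).
\end{theorem}

We need two more standard facts \cite{BB2}. The slopes for which $0$ is strictly preperiodic are
dense, and their kneading maps are bounded. Also, kneading sequences are strictly monotone in $s$.
So if $0$ is not periodic for $f_{s_0}$, and the kneading maps of $f_s$ and $f_{s_0}$ agree on a
sufficiently long initial segment, then $s$ is as close to $s_0$ as we wish.

\section{Splitting sequences}\label{sec-split}

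In this section $H$ is a nondegenerate subcontinuum of $X_s$. We characterize when $H$ is an arc,
and then apply the characterization to all proper subcontinua at once. The definition below is
that of \cite{GS}, with the added requirement that the twins lie in the projections of $H$. For a
tent map the twin of an interval $T$ is its mirror image $-T$.

\begin{definition}\label{def-split}
A \emph{splitting sequence in $H$} is a sequence of nondegenerate closed intervals
$T_n\subset H_n$, $n\in\N$, such that $f(T_{n+1})=T_n$ for all $n$, and such that for infinitely
many $n$,
$$0\notin\Int T_n\quad\text{and}\quad -T_n\subset H_n.$$
We say that the sequence \emph{splits} at these $n$.
\end{definition}

\begin{example}\label{ex-core}
The fixed point $r=1/(s+1)$ satisfies $r<s-1$, because $s>\sqrt2$. Let $T_0$ be a small interval
around $r$, and let $T_{n+1}$ be the preimage of $T_n$ in $[0,1]$. Then $-T_n\subset I$ for every
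$n$, so we have a splitting sequence in $X_s$.
\end{example}

\begin{example}
A sequence can split at $n$ only if $0\in\Int H_n$. So there is no splitting sequence in $H$ if
this happens for only finitely many $n$.
\end{example}

As in \cite{BB1}, we lift intervals to $H$ along the longer sides of the $H_n$. If
$0\notin\Int H_n$, let $M_n=H_n$. Otherwise let $M_n$ be the longer of the two closed intervals into
which $0$ divides $H_n$, choosing either one in case of a tie. Let $Z_n=H_n\cap(-H_n)$. Then
$H_n=M_n\cup Z_n$, and for $n\ge1$ the map $f$ sends $M_n$ affinely onto $H_{n-1}$. Put
$$A_m=\{\bx\in H: x_n\in M_n\text{ for all }n>m\}.$$
Then $A_0\subset A_1\subset\cdots$, and $\pi_m$ maps $A_m$ homeomorphically onto $H_m$. The
\emph{lift} of a nondegenerate closed interval $J\subset H_m$ is the arc $A_m\cap\pi_m^{-1}(J)$.

The next lemma is the argument of \cite{GS} that twins produce a continuum of convergence.

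\begin{lemma}\label{lem-twins}
Suppose that $H$ is an arc.
\begin{enumerate}[(i)]
\item For all $k\in\N$ and $\delta>0$ there is $N$ such that no $H_n$ with $n\ge k$ contains $N$
pairwise disjoint closed intervals whose images under $f^{n-k}$ have length at least $\delta$.
\item There is no splitting sequence in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $H$ by $[0,1]$. By uniform continuity of $\pi_k$, there is a bound on the size of a
family of subarcs of $H$ such that any two share at most one point and each has $k$th projection of
length at least $\delta$. Taking lifts gives (i).

Suppose that $(T_n)$ is a splitting sequence. For each $n\ge1$ at which it splits, let $E^n$ be the
lift of $-T_n\subset H_n$. Then $\pi_j(E^n)=T_j$ for $j<n$. If $n<n'$ are two such indices, then
$\pi_n(E^n)\cap\pi_n(E^{n'})\subset\{0\}$ and $\pi_n$ is injective on $E^n$. So $E^n$ and $E^{n'}$
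share at most one point. These infinitely many arcs all project onto $T_0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-criterion}
A nondegenerate subcontinuum $H$ of $X_s$ is an arc if and only if there is no splitting sequence
in $H$.
\end{theorem}

\begin{proof}
One implication is Lemma \ref{lem-twins}. Suppose that there is no splitting sequence in $H$. Let
$R$ be the union of the arcs $A_m$ with their two ends removed. Orient the $A_m$ compatibly. Then
$R$ is linearly ordered and has no first or last point.

Let $\ba\in R$, and choose $m$ so that $\ba$ divides $A_m$ into two subarcs. We claim that
$a_n\notin Z_n$ for all large $n$. For $n>m$, the map $\pi_n$ sends $A_m$ injectively into $M_n$. If
$a_n\in Z_n$, then $0$ is an end of $M_n$, and the $n$th projection of one of the two subarcs lies
between $0$ and $a_n$, hence in $Z_n$. If this happened for infinitely many $n$, the projections of
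one of the subarcs would form a splitting sequence. This proves the claim.

If $a_n\notin Z_n$, then $a_n$ is the only preimage of $a_{n-1}$ in $H_n$. So for large $n$, the
point $\ba$ is the only point of $H$ with $n$th coordinate $a_n$. Also $a_n\in\Int H_n$. The
preimages in $H$ of the two components of $H_n\setminus\{a_n\}$ therefore form a separation of
$H\setminus\{\ba\}$, which is the same for all large $n$. Adding $\ba$ to each part gives continua
$B^-(\ba)$ and $B^+(\ba)$. We label them so that $B^+(\ba)$ contains the points of $R$ after $\ba$.

Let $\ba<\bb$ in $R$. Comparing $n$th coordinates for large $n$, we see that
$B^+(\bb)\subset B^+(\ba)$, $B^-(\ba)\subset B^-(\bb)$ and $B^-(\ba)\cap B^+(\bb)=\emptyset$. A point
of $B^+(\ba)\cap B^-(\bb)$ has its $n$th coordinate between $a_n$ and $b_n$, hence in $M_n$, for all
large $n$. So it belongs to $R$. It follows that
$$H\setminus R=C^-\cup C^+,\qquad\text{where } C^\pm=\bigcap_{\ba\in R}B^\pm(\ba).$$
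Both $C^-$ and $C^+$ are continua, being nested intersections of continua.

Suppose that one of them is nondegenerate. The construction of $A_0$, applied to that continuum,
gives an arc $E\subset H\setminus R$ with $0\notin\Int E_n$ for all $n\ge1$. As $E$ misses $R$, it is
not contained in any $A_m$. So $E_n\not\subset M_n$ for infinitely many $n$, and for these
$n\ge1$ we have $E_n\subset Z_n$. Then $(E_n)$ is a splitting sequence, a contradiction.

Thus $H\setminus R$ has at most two points. Every point of $R$ separates $H$, so $H$ is an arc.
\end{proof}

\begin{proposition}\label{prop-Q}
Suppose that $0$ is not periodic, and that there is $K$ such that
\begin{equation}\label{eq-Q}
Q(Q(k)+1)\le K\quad\text{and}\quad Q^3(k)\le K\qquad\text{for all }k.
\end{equation}
Then every nondegenerate proper subcontinuum of $X_s$ is an arc.
\end{proposition}

\begin{proof}
The map $f^{S_{k+1}}$ is affine on $[0,z_k]$ and sends $0$, $z_{k+1}$, $z_k$ to $c_{S_{k+1}}$, $0$,
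$c_{S_{Q(k+1)}}$. By the first condition in \eqref{eq-Q}, $|c_{S_{Q(k+1)}}|>z_K$. Hence
$(z_k-z_{k+1})/z_{k+1}>z_K$, and so
\begin{equation}\label{eq-gamma}
z_{k+1}\le\gamma z_k\quad\text{for all }k\ge0,\qquad\text{where }\gamma=1/(1+z_K)<1.
\end{equation}

Let $H$ be a nondegenerate proper subcontinuum. By Theorem \ref{thm-criterion} it is enough to
exclude splitting sequences, so we may assume that $0\in\Int H_n$ for infinitely many $n$. List
these as $n_1<n_2<\cdots$. Let $0<l_i\le r_i$ be the distances from $0$ to the two ends of $H_{n_i}$.

The map $f^{n_{i+1}-n_i}$ sends $[0,r_{i+1}]$ affinely onto $H_{n_i}$. By \eqref{eq-cut} there is
$k_i$ with
$$n_{i+1}-n_i=S_{k_i},\qquad z_{k_i}<r_{i+1}\le z_{k_i-1},$$
and $c_{S_{k_i}}$ is an end of $H_{n_i}$. By Lemma \ref{lem-leo}, $c_{S_{k_i}}\to0$. Hence
$Q(k_i+1)\to\infty$ and $k_i\to\infty$. From now on $i$ is large.

Since $|c_{S_{k_{i+1}}}|\le r_{i+1}\le z_{k_i-1}$, we have $Q(k_{i+1}+1)\ge k_i$. But
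$Q(k_i+1)>K$, so by \eqref{eq-Q} the number $k_i$ is not a value of $Q$. Therefore
$Q(k_{i+1}+1)\ge k_i+1$, that is, $|c_{S_{k_{i+1}}}|\le z_{k_i}<r_{i+1}$. It follows that
$l_i=|c_{S_{k_i}}|$ for all large $i$, and that
$$l_{i+1}\le z_{k_i}=s^{-(n_{i+1}-n_i)}\,l_i .$$
So the numbers $\lambda_i=s^{n_i}l_i$ are eventually nonincreasing.

If $Q(k_{i+1}+1)\ge k_i+2$, then $l_{i+1}\le z_{k_i+1}$, and \eqref{eq-gamma} gives
$\lambda_{i+1}\le\gamma\lambda_i$. The alternative $Q(k_{i+1}+1)=k_i+1$ cannot hold for three
consecutive large indices $i$, $i+1$, $i+2$, since it would give $Q^3(k_{i+3}+1)=k_i+1>K$. Hence
$\lambda_i\to0$.

A splitting sequence $(T_n)$ in $H$ can split only at the indices $n_i$. If it splits at $n_i$, then
$|T_{n_i}|\le l_i$ and so $|T_0|\le\lambda_i$. This cannot happen for infinitely many $i$.
\end{proof}

\section{Arcs}\label{sec-arcs}

We now construct kneading maps that satisfy \eqref{eq-Q} and have a dense critical orbit. We
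restrict the values that $Q$ may take, and then make $Q$ contain every word that respects the
restriction. The restriction is chosen so that a code which violates it can be rounded down to one
which does not.

\begin{definition}\label{def-good}
Let $K\ge1$, and let $Q:\N\to\N$ satisfy $Q(0)=0$ and $Q(k)<k$ for $k\ge1$. Put
\begin{align*}
\A_0&=\{m: Q(m)\le K\text{ and }Q(m+1)\le K\},\\
\A_1&=\{m: Q(m)\in\A_0\text{ and }m+1\in\A_0\},
\end{align*}
and $\A=\A_0\cup\A_1$. A word $w=(w_1,\dots,w_r)$ over $\N$ with $w_1\ge K$ is \emph{good} if
\begin{enumerate}[(G1)]
\item $w_i\in\A$ for $1\le i\le r$;
\item if $i\ge2$ and $w_i>K$, then $w_{i-1}<K$; and
\item for $1\le i\le r$, the word $(w_{i+1},\dots,w_r,K)$ is $\succeq$ the initial word of
$\tau(Q(w_i))$ of the same length.
\end{enumerate}
\end{definition}

Observe that $\{0,\dots,K\}\subset\A_0$, and that
\begin{equation}\label{eq-A}
Q(m+1)\le K\quad\text{and}\quad Q^2(m)\le K\qquad\text{for all }m\in\A.
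\end{equation}
Whether $w$ is good depends only on the values of $Q$ up to the index $\max_iw_i+r+2$.

\begin{lemma}\label{lem-Q}
Every nondegenerate subinterval of $(\sqrt2,2)$ contains uncountably many $s$ for which $0$ is not
periodic and the kneading map has the following properties for some $K$:
\begin{enumerate}[(a)]
\item every value of $Q$ belongs to $\A$;
\item if $Q(k)\ge K$, then $Q(k+1)\le K$; and
\item for every good word $w$, the word $(w_1,\dots,w_r,K,K)$ occurs in the sequence
$Q(1),Q(2),\dots$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s_0$ in the interior of the given interval such that $0$ is strictly preperiodic. Let $Q_0$
be its kneading map and let $b=\max Q_0$. Take $K\ge b+2$ so large that for each $k$ with
$1\le k\le b$ there is $j$ with $k<j\le K$ and $Q_0(j)<k$. This is possible by (H2). Put $Q=Q_0$ on
$\{0,\dots,K\}$ and $Q(K+1)=K$.

List all finite words over $\N$ so that each appears infinitely often, and treat them in turn.
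Suppose that $Q$ has been defined up to the index $N$ and that the next word is
$w=(w_1,\dots,w_r)$. If $\max_iw_i+r+2>N$, or if $w$ is not good, replace $w$ by the one-letter word
$(K)$. This word is good, since $Q(Q(K)+1)\le Q(K)\le b$. Now choose any $L\ge N+1$, and extend $Q$
by the block
\begin{equation}\label{eq-block}
K-1,\ w_1,\dots,w_r,\ \underbrace{K,\dots,K}_{L}.
\end{equation}
This defines $Q$, and $Q(k)<k$ for $k\ge1$. Properties (a), (b) and (c) follow from the
construction, (G1) and (G2). The set $\A_0$ is infinite. By (a) and \eqref{eq-A}, each $m\in\A_0$
with $m\ge K$ is a good one-letter word. So $Q$ is unbounded.

We check (H1) at an index $k\ge1$. Write $a=Q^2(k)<k$.

Suppose that $k\le K$. The first $K-k$ entries of $\tau(k)$ and $\tau(a)$ are those given by $Q_0$,
which satisfies (H1). If they all agree, then the next entry of $\tau(k)$ is $K$, while that of
$\tau(a)$ is at most $b$.

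Suppose that $k=K+1$, or that $k$ is the position of the first entry or of one of the last $L$
entries of a block \eqref{eq-block}. Then $Q(k)\in\{K-1,K\}$, so $a\le b$ and
$Q(a+1)\le b<K-1\le Q(k+1)$.

Finally, suppose that $k$ is the position of $w_i$ in a block, so that $a=Q(w_i)$. By (G3), either
the comparison is decided in favour of $\tau(k)$ within the first $r-i+1$ entries, or these entries
agree. In the latter case $Q(a+r-i+1)=K$, and $a+r-i+1\le N$. By (b), and because $Q(N+1)=K-1$, the
sequence $\tau(a)$ then stays equal to $K$ until it drops below $K$, which happens within $N$
further steps. During these steps $\tau(k)$ is equal to $K$, since $L\ge N+1$. Thus (H1) holds.

Condition (H2) holds for $1\le k\le b$ by the choice of $K$. It holds for $b<k<K$ because
$Q(k+1)\le b$, and for $k\ge K$ because the value $K-1$ is taken infinitely often.

By Theorem \ref{thm-Hof}, $Q$ is the kneading map of some $f_s$. If $K$ is large enough, then $s$
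lies in the given interval whatever the lengths $L$ are. Different choices of these lengths give
uncountably many different kneading maps, and so uncountably many slopes.
\end{proof}

The next lemma is the rounding step.

\begin{lemma}\label{lem-round}
Let the kneading map of $f$ satisfy (a) and (b) of Lemma \ref{lem-Q}. Let $u$ be a regular point
with code $(q_1,q_2,\dots)$, where $q_1\ge K$ and $q_1\in\A$. Then one of the following holds.
\begin{enumerate}[(i)]
\item The word $(q_1,\dots,q_r)$ is good for infinitely many $r$.
\item There are $i\ge2$ and $q^*\in\A_0$ such that $q^*<q_i$ and $(q_1,\dots,q_{i-1},q^*)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the whole code satisfies (G1) and (G2). Then $q_{r+1}\le K$ for infinitely many $r$.
For these $r$, (C3) implies that $(q_1,\dots,q_r)$ satisfies (G3). So (i) holds.

Otherwise, let $i\ge2$ be the first index at which (G1) or (G2) fails. Then $q_i>K$. If
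$q_{i-1}\ge K$, put $q^*=K$. If $q_{i-1}<K$, then $q_i\notin\A$, and we let $q^*$ be the largest
element of $\A$ below $q_i$. In this second case $q^*+1\notin\A$, so $q^*\notin\A_1$. Hence in both
cases $q^*\in\A_0$ and $K\le q^*<q_i$. The word $w=(q_1,\dots,q_{i-1},q^*)$ satisfies (G1) and (G2).

We check (G3) at a position $j\le i$. Let $a=Q(w_j)$. By (a) and \eqref{eq-A}, the first entry of
$\tau(a)$ is at most $K$. This settles $j=i$, so let $j<i$. By (C3),
$(q_{j+1},q_{j+2},\dots)\succeq\tau(a)$. We are done unless $\tau(a)$ begins with the possibly empty
word $(q_{j+1},\dots,q_{i-1})$. In that case let $t$ and $t'$ be its next two entries. Then
$t\le q_i$.

We claim that $t\le q^*$. If $q_{i-1}<K$, this holds because $t\in\A$ and $q_i\notin\A$. If
$q_{i-1}\ge K$, then $t$ is either the first entry of $\tau(a)$ or follows the entry $q_{i-1}$ in
$\tau(a)$. Either way $t\le K=q^*$, using (b) in the second case. This proves the claim. Finally, if
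$t=q^*$, then $t'\le K$ by (b). So $(q^*,K)\succeq(t,t')$, and (G3) holds.
\end{proof}

\begin{lemma}\label{lem-dense}
If the kneading map of $f$ satisfies (a), (b) and (c) of Lemma \ref{lem-Q}, then the critical orbit
is dense in $I$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the closure of $\{c_n:n\ge1\}$. It is forward invariant, so by Lemma \ref{lem-leo}
it is enough to show that it contains an interval. We show that $p\in\Omega$ whenever $p$ is the
image of a regular point of $\Upsilon_K$. Such points are dense in the interval $f(\Upsilon_K)$.

Call $(m,u,n)$ an \emph{approximation} if $m\in\A$, $m\ge K$, $u$ is a positive regular point of
$\Upsilon_m$, $1\le n\le S_m$, and $f^n(u)=p$. There is an approximation with $m=K$ and $n=1$. For
any approximation, $f^{S_m}$ is affine on $[0,u]$, and so
\begin{equation}\label{eq-approx}
|c_n-p|=s^nu\le 2s^{-(S_m-n)}.
\end{equation}
It is therefore enough to show that, given an approximation, either $p\in\Omega$ or there is
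another one with a larger value of $S_m-n$. Apply Lemma \ref{lem-round} to $u$, whose code begins
with $q_1=m$.

In case (i), property (c) together with (C1) and (C2) shows that $u$ is a limit of points
$|c_{S_k}|$. Then $p=f^n(u)$ is a limit of points $c_{S_k+n}$, so $p\in\Omega$.

In case (ii), property (c) gives $k$ such that
$$\tau(k)=(q_1,\dots,q_{i-1},q^*,K,K,\dots).$$
Put $m'=k+i$. Then $Q(m')=q^*\in\A_0$ and $Q(m'+1)=Q(m'+2)=K$. So $m'\in\A_1$ and $m'\ge K$. Put
$t=S_{q_1}+\dots+S_{q_{i-1}}$, so that $S_{m'}=S_k+t+S_{q^*}$.

Let $y=|c_{S_k}|$. Its code is $\tau(k)$, so $u<y$ by (C2). The codes of $u$ and $y$ agree in their
first $i-1$ entries. Hence $f^t$ is affine on $[u,y]$, and $f^t(u)$ and $f^t(y)$ have the same sign.
Moreover
$$0<|f^t(u)|<z_{q^*}<|f^t(y)|\le z_{q^*-1},$$
because $f^t(y)\in\Upsilon_{q^*}$ and $f^t(u)$ is a regular point of $\Upsilon_{q_i}$ with
$q_i>q^*$. Consequently $f^{t+S_{q^*}}$ is affine on $[u,y]$ and has a zero in $(u,y)$.

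The map $f^{S_k}$ sends $[0,z_k]$ affinely onto the interval between $c_{S_k}$ and $0$. Let
$u'\in(0,z_k)$ be the point with $|f^{S_k}(u')|=u$. It is regular, and $f^{S_k}$ maps $[0,u']$ onto
$[u,y]$ or $[-y,-u]$. So $f^{S_{m'}}$ is affine on $[0,u']$ and has a zero in $(0,u')$. By
\eqref{eq-cut}, $u'\in\Upsilon_{m'}$. With $n'=S_k+n$ we have $f^{n'}(u')=f^n(\pm u)=p$, and
$$S_{m'}-n'=t+S_{q^*}-n>S_m-n,$$
since $t\ge S_{q_1}=S_m$. Thus $(m',u',n')$ is the required approximation.
\end{proof}

\begin{theorem}\label{thm-arcs}
Every nondegenerate subinterval of $(\sqrt2,2)$ contains uncountably many $s$ such that the
critical orbit of $f_s$ is dense in the core and every nondegenerate proper subcontinuum of $X_s$
is an arc.
\end{theorem}

\begin{proof}
Take the slopes of Lemma \ref{lem-Q}. The critical orbit is dense by Lemma \ref{lem-dense}. By (a)
and \eqref{eq-A} the kneading map satisfies \eqref{eq-Q}, so Proposition \ref{prop-Q} applies.
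\end{proof}

\begin{corollary}\label{cor-problem}
For $s$ as in Theorem \ref{thm-arcs}, every nondegenerate subcontinuum of $Y_s$ either is an arc or
contains $X_s$. In particular, every point of $Y_s$ has a neighbourhood that contains no copy of
$X_t$ or $Y_t$ for any $t\in(\sqrt2,2]$.
\end{corollary}

\begin{proof}
A nondegenerate subcontinuum of the ray $Y_s\setminus X_s$ is an arc. A subcontinuum that meets
both the ray and $X_s$ contains a tail of the ray, and so contains $X_s$. The first statement now
follows from Theorem \ref{thm-arcs}. For the second, take a neighbourhood that does not contain
$X_s$, and note that $X_t\subset Y_t$ is not an arc, by Example \ref{ex-core} and Theorem
\ref{thm-criterion}.
\end{proof}

\section{Endpoints}\label{sec-end}

We first show that flat endpoints are never typical when the critical orbit is dense.

\begin{lemma}\label{lem-flat}
Suppose that the critical orbit is dense in $I$. Then the points that lie in an arc on which
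$\pi_0$ is injective form a meagre subset of $X_s$.
\end{lemma}

\begin{proof}
We begin with the known fact that $Q$ is unbounded. Suppose that $Q\le K$, and let
$J\subset[-1,1]$ be an open interval not containing $0$. Since $F$ is expanding, there is a first
$r$ such that $F^r(J)$ contains one of the points $\pm z_k$, $k\ge0$. Then $F^{r+1}$ maps a
subinterval of $J$ affinely onto an interval with an end at $0$. So $J$ has an open subinterval in
which the code of every regular point has an entry larger than $K$. By (C1), the set of points
$c_{S_k}$ is nowhere dense. Every $c_n$ with $n\ge1$ equals $f^j(c_{S_k})$ for some $k$ and some
$j<S_K$. So the critical orbit is nowhere dense, a contradiction.

Now fix $\delta>0$, $m\in\N$ and an open interval $V\subset I$. Choose $j\ge1$ with $c_j\in V$.
Since $Q$ is unbounded, there is $k$ such that $s^{m+j}|c_{S_k}|<\delta$ and $f^j$ maps the interval
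between $0$ and $c_{S_k}$ into $V$. Put $n=m+j+S_k$. The nonempty open set $\pi_n^{-1}((0,z_k))$ is
contained in $\pi_m^{-1}(V)$.

Suppose that an arc $E$ meets this set and that $\pi_0$ is injective on $E$. Then $f^n$ is injective
on $E_n$. Both $0$ and $z_k$ are turning points of $f^n$, so $E_n\subset[0,z_k]$ and
$|E_0|\le s^{m+j}|c_{S_k}|<\delta$. Thus the union of the arcs $E$ on which $\pi_0$ is injective and
for which $|E_0|\ge\delta$ is nowhere dense. The lemma follows.
\end{proof}

We say that $f$ has \emph{dense cutting values} if $0$ is not periodic and the closure of
$\{c_{S_k}:k\in\N\}$ contains $[0,1]$. This implies that the critical orbit is dense in $I$. Under
this hypothesis we can split an interval as often as we like. The way in which we pull intervals
back to the critical point comes from \cite{BBD}.

\begin{lemma}\label{lem-nasty}
If $f$ has dense cutting values, then the points that lie in no arc form a residual subset of
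$X_s$.
\end{lemma}

\begin{proof}
Fix $k,N\in\N$ and $0<\delta\le1/2$. Let $W$ be the set of $\bx$ with the following property: for
every subcontinuum $H\ni\bx$ with $|H_k|>3\delta$, some $H_n$ with $n\ge k$ contains $N$ pairwise
disjoint closed intervals whose images under $f^{n-k}$ have length at least $\delta$. By Lemma
\ref{lem-twins}(i), a point that belongs to $W$ for all $k$, all $N$ and all rational $\delta$ lies
in no arc. So it is enough to show that the interior of $W$ is dense.

Let $m\ge k$, let $V\subset I$ be an open interval, and let $p\in V$. Write $g=f^{m-k}$. Since
$|g(I)|=s>2\delta$, there is a closed interval $P\subset\Int I$ with one end at $p$ such that
$\max_{x\in P}|g(x)-g(p)|=\delta$. Then $\delta\le|g(P)|\le2\delta$. Choose a closed interval
$J_0\subset I$ with $P\subset\Int J_0$ and $|g(J_0)|<3\delta$.

We construct closed intervals $J_i\subset I$ and integers $d_i$, starting with $d_0=0$, such that
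$f^{d_i}(J_i)\subset J_0$ and $\Int J_i$ contains $2^i$ pairwise disjoint closed intervals, each
mapped by $f^{d_i}$ affinely onto $P$. Suppose that $J_i$ is given. The points
$c_{S_l+1}=f(c_{S_l})$ are dense in $I$. So there is $l$ such that $z_l<s-1$ and $c_{S_l+1}$ lies in
$J_i$, strictly to the left of the $2^i$ intervals. The map $f^{S_l+1}$ sends $[0,z_l]$ affinely onto
$[c_{S_l+1},1]$. Let $y\in(0,z_l]$ be the point sent to the right end of $J_i$, and put
$J_{i+1}=[-y,y]$ and $d_{i+1}=d_i+S_l+1$. Each of the $2^i$ intervals has one preimage in $(0,y)$ and
a twin preimage in $(-y,0)$. This completes the induction.

Take $i$ with $2^i>2N$, and let $n=m+d_i$. One of the $2^i$ intervals has at least $N$ others on
each side. It contains an open interval $V'$ with $f^{d_i}(V')\subset V$, so that
$\pi_n^{-1}(V')\subset\pi_m^{-1}(V)$. Suppose that $x_n\in V'$, $\bx\in H$ and $|H_k|>3\delta$. Then
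$H_n\not\subset J_i$, because $|g(J_0)|<3\delta$. So $H_n$ contains $N$ of the intervals, and each of
them is mapped by $f^{n-k}$ onto $g(P)$. Hence $\pi_n^{-1}(V')\subset W$.
\end{proof}

The residual part of the next lemma is due to \cite{BBD}; see the appendix of \cite{AABC}. The
measure part is a parameter argument of the kind used in \cite{BM,B2}. We claim no novelty for it,
and include a proof for completeness.

\begin{lemma}\label{lem-ae}
The slopes for which $f_s$ has dense cutting values form a residual subset of $(\sqrt2,2)$ of full
Lebesgue measure.
\end{lemma}

\begin{proof}
Write $\varphi_n(s)=f_s^n(0)$. This function is piecewise polynomial, and each of the polynomials
has constant term $1$. So it has finitely many zeros, and $0$ is periodic for only countably many
slopes. Fix a nonempty open interval $U\subset(0,1)$. Let $G$ be the set of $s\in(\sqrt2,2)$ for
which there are $n\ge1$ and $y\in(0,1)$ with
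$$0\notin f_s^j([0,y])\ \text{ for }1\le j<n,\qquad \varphi_n(s)\in U,\qquad f_s^n(y)<0 .$$
The set $G$ is open. If $s\in G$ and $0$ is not periodic, then $n$ is a cutting time by
\eqref{eq-cut}. Letting $U$ run through a countable base, we see that it is enough to show that $G$
has full measure. By the Lebesgue density theorem, it is enough to show that $G$ has positive lower
density at each slope $\sigma$ for which $0$ is not periodic.

\emph{Estimates.} Call an open interval $\omega\subset(\sqrt2,2)$ an \emph{$n$-interval} if none of
$\varphi_1,\dots,\varphi_{n-1}$ vanishes on it. On an $n$-interval we have
$\big||\varphi_{j+1}'|-s|\varphi_j'|\big|\le1$ for $j<n$. This gives $|\varphi_j'|\le2s^j$ for
$j\le n$. It also shows that $D_j=|\varphi_j'|-1/(s-1)$ satisfies $D_{j+1}\ge sD_j$. For $s\ge1.6$,
$$(s-1)|\varphi_3'|=(s-1)(2s-1)>1.2 .$$
For $s\le1.6$ we have $\varphi_4=(s-1)^2(s+1)$ and $\varphi_5=1-s\varphi_4$, so
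$$(s-1)|\varphi_5'|\ge s(3s+1)(s-1)^2>1.2 .$$
Hence $s^j/160\le|\varphi_j'(s)|\le2s^j$ for $5\le j\le n$.

In particular, if $n\ge5$, then $|\omega|\le320(\inf\omega)^{-n}$, and so $(\sup\omega/\inf\omega)^n$
is bounded by an absolute constant. Thus there is an absolute constant $C$ with
\begin{equation}\label{eq-dist}
C^{-1}s^j\le|\varphi_j'(s')|\le Cs^j\qquad\text{for }s,s'\in\omega\text{ and }5\le j\le n.
\end{equation}
Call the $n$-interval $\omega$ \emph{long} if $|\varphi_n(\omega)|\ge1/2$, and let $\omega'$ be its
middle third. For $5\le j<n$ the function $\varphi_j$ is monotone and has no zero on $\omega$. So
\eqref{eq-dist} gives an absolute constant $\kappa\in(0,1)$ such that, for long $\omega$,
\begin{equation}\label{eq-kappa}
|\varphi_n(\omega')|>\kappa\qquad\text{and}\qquad|\varphi_j(s)|>\kappa s^{j-n}
\quad(s\in\omega',\ 5\le j<n).
\end{equation}

\emph{Targets.} For $e=\pm1$, let $O_e$ be the set of $(x,s)\in[-1,1]\times(\sqrt2,2)$ for which
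there are $m\ge1$ and $x'$ such that $0<e(x'-x)<\kappa$, no $f_s^j$ with $0\le j<m$ vanishes on the
closed interval between $x$ and $x'$, $f_s^m(x)\in U$, and $f_s^m(x')<0$. This set is relatively
open.

Its section at $\sigma$ is dense in $[-1,1]$. Indeed, by Lemma \ref{lem-leo}, any interval shorter
than $\kappa$ has a subinterval that some $f_\sigma^m$ maps affinely onto the core. Passing to the
preimage of $[0,1]$ and increasing $m$ by one if necessary, we may assume that $ef_\sigma^m$ is
decreasing there. Suitable $x$ and $x'$ can then be found in the interior of this subinterval. By
compactness there is $\eta>0$ such that, for each $e$, every subinterval of $[-1,1]$ of length
$\kappa$ contains an interval $V$ of length $\eta$ with
$V\times(\sigma-\eta,\sigma+\eta)\subset O_e$.

\emph{Density.} Let $\omega_0\subset(\sigma-\eta,\sigma+\eta)$ be an open interval centred at
$\sigma$, so small that $\inf\omega_0>\sqrt2$, $\sup\omega_0<2$, and $\varphi_1,\dots,\varphi_4$ are
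bounded away from $0$ on it. Take $n_0\ge5$ so large that the second inequality in
\eqref{eq-kappa} also holds for $1\le j\le4$, $n\ge n_0$ and $s\in\omega_0$.

Remove finitely many points to divide $\omega_0$ into $n_0$-intervals. Keep those that are long. If
an $n$-interval is not long, then $\varphi_n\varphi_{n+1}$ has at most one zero on it: if
$\varphi_n$ has a zero, then $|\varphi_n|<1/2$ and $\varphi_{n+1}>0$, and otherwise $\varphi_{n+1}$
is strictly monotone. So we can divide it into at most two $(n+2)$-intervals, and repeat. After $l$
rounds the intervals not yet kept have total length $O(2^l(\inf\omega_0)^{-2l})$, which tends to
$0$. Hence the kept intervals, which are pairwise disjoint, cover almost all of $\omega_0$.

Let $\omega$ be a kept $n$-interval and let $s\in\omega'$. By \eqref{eq-kappa}, no $f_s^j$ with
$1\le j<n$ vanishes on $[0,\kappa s^{-n}]$. So $f_s^n$ maps this interval affinely onto the interval
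from $\varphi_n(s)$ to $\varphi_n(s)+e\kappa$, where the sign $e$ depends only on $\omega$. If
$(\varphi_n(s),s)\in O_e$, then $s\in G$, with $n+m$ in place of $n$. Now $\varphi_n(\omega')$
contains an interval $V$ as above, and $|\varphi_n(\omega)|\le2$. By \eqref{eq-dist}, $G$ therefore
occupies at least the fraction $\eta/(2C^2)$ of $\omega$. The same then holds for $\omega_0$.
\end{proof}

\begin{theorem}\label{thm-main}
Suppose that the critical orbit of $f_s$ is dense in the core. Then the flat endpoints form a
meagre subset of $X_s$, and exactly one of the following holds.
\begin{enumerate}[(i)]
\item The nasty endpoints form a residual subset of $X_s$.
\item The spiral endpoints form a residual subset of $X_s$.
\end{enumerate}
Case (i) occurs for a residual set of slopes of full measure in $(\sqrt2,2)$. Case (ii) occurs for
uncountably many slopes in every nondegenerate subinterval of $(\sqrt2,2)$.
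\end{theorem}

\begin{proof}
By Theorem \ref{thm-BCH} and Lemma \ref{lem-flat}, the flat endpoints are meagre, and the spiral
and nasty endpoints together are residual. Let $\Lambda$ be the set of points that lie in an arc. It
is the image of the Polish space of embeddings $[0,1]\to X_s$ under evaluation at $0$. So it is
analytic and has the Baire property. It is invariant under the shift homeomorphism of $X_s$, which is
topologically transitive by Lemma \ref{lem-leo}. By the topological zero-one law
\cite[Theorem 8.46]{K}, $\Lambda$ is either meagre or residual. This gives the dichotomy.

The statement about case (i) follows from Lemmas \ref{lem-nasty} and \ref{lem-ae}. Every point of
$X_s$ lies in a nondegenerate proper subcontinuum \cite[Chapter 5]{N}. So for the slopes of Theorem
\ref{thm-arcs} we have $\Lambda=X_s$, and case (ii) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AABC} L. Alvin, A. Anu\v si\'c, H. Bruin and J. \v Cin\v c, \emph{Folding points of
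unimodal inverse limit spaces}, Nonlinearity 33 (2020), 224--248. Numbering as in arXiv:1902.00188.

\bibitem{BBD} M. Barge, K. Brucks and B. Diamond, \emph{Self-similarity in inverse limit spaces of
the tent family}, Proc. Amer. Math. Soc. 124 (1996), 3563--3570.

\bibitem{BCH} P. Boyland, A. de Carvalho and T. Hall, \emph{Typical path components in tent map
inverse limits}, Fund. Math. 250 (2020), 301--318; arXiv:1712.00739.

\bibitem{BB1} K. Brucks and H. Bruin, \emph{Subcontinua of inverse limit spaces of unimodal maps},
Fund. Math. 160 (1999), 219--246.

\bibitem{BB2} K. Brucks and H. Bruin, \emph{Topics from One-Dimensional Dynamics}, London Math.
Soc. Student Texts 62, Cambridge University Press, 2004.

\bibitem{BM} K. Brucks and M. Misiurewicz, \emph{The trajectory of the turning point is dense for
almost all tent maps}, Ergodic Theory Dynam. Systems 16 (1996), 1173--1183.

\bibitem{B1} H. Bruin, \emph{Combinatorics of the kneading map}, Internat. J. Bifur. Chaos 5
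(1995), 1339--1349.

\bibitem{B2} H. Bruin, \emph{For almost every tent map, the turning point is typical}, Fund. Math.
155 (1998), 215--235.

\bibitem{GS} S. Greenwood and S. \v Stimac, \emph{A characterization of a map whose inverse limit
is an arc}, arXiv preprint, August 2020.

\bibitem{Ho} F. Hofbauer, \emph{The topological entropy of the transformation $x\mapsto ax(1-x)$},
Monatsh. Math. 90 (1980), 117--141.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics
156, Springer, 1995.

\bibitem{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{N} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\end{thebibliography}

\end{document}
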